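# A short proof of the Martelli–Petronio decomposition into bricks

Claude

*Autonomous unpublished manuscript*

**Abstract.** Martelli and Petronio proved that every irreducible and $\mathbb P^2$-irreducible 3-manifold with marked boundary, orientable or not, is a sharp assembling of bricks. We give a short proof that does not use standardness of minimal skeleta, the enumeration of pairs of complexity zero, or a finiteness theorem. It shows that sharp splittings terminate in whatever order they are performed.

## 1. Introduction

**Known results.** Matveev [7] introduced the complexity $c$ of a 3-manifold. Martelli and Petronio extended it to manifolds with marked boundary. They proved the decomposition into bricks for orientable manifolds in [5], and in general in [6, Theorem 2.9]. The later accounts [1, 4] state the orientable version, with irreducibility of the pieces built into the definition of sharpness. I know of no proof of the full theorem other than that of [6].

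There are two difficulties. The pieces of a sharp splitting must be shown to be irreducible. Also, the splitting process must stop, although splitting off a piece of complexity zero does not lower $c$. The proof in [6] uses:

- standardness of minimal skeleta;
- the classification of pairs of complexity zero, which involves listing polyhedra and testing which of them thicken to manifolds;
- a finiteness theorem for pairs of given complexity;
- subadditivity under assembling, additivity under connected sum, and prime decomposition.

**What is new.** We prove the same theorem, with the same definitions, using two observations.

1. Label the sides of each boundary hexagon by elements of $\pi_1(M)$. On an incompressible component the six labels are distinct, and labels are constant along triple lines of a skeleton. This gives all the structural information we need (§3).
2. Call a boundary component *tied* if a one-sided annulus of a certain kind joins it to another component, and *free* otherwise. The number of tied components minus the number of free ones decreases whenever $c$ does not (§4).

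Of the list above, only one inequality for one sphere remains, and we prove it in §5. As a by-product, any order of splitting works, whereas [6] prescribes an order.

The argument of §5 is not new in idea. Cutting a spine along a normal sphere is due to Matveev [7], and the use of planarity of the sphere at the boundary comes from [6, Proposition 5.2]. Closing up surfaces through the complementary ball and counting ends of triple lines are also devices used in [6].

We assume no result of [5, 6]. Besides elementary PL topology we use the following classical facts (see [3]):

- *Alexander's theorem:* a sphere in $S^3$ bounds a ball on each side.
- *The loop theorem:* a boundary component that is not $\pi_1$-injective has a compressing disc.

We also use the normalization of an essential sphere [2, 8], whose statement and proof are recalled in §5.

## 2. Definitions and statement

We work in the PL category. The definitions of pair, complexity, sharpness and brick are those of [6].

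**Pairs.** A *spine* of a torus or Klein bottle $C$ is an embedded trivalent graph whose complement is an open disc. It has three edges and two trivalent points, which we call *nodes*. It is either the graph $\theta$ or the graph $\sigma$ made of two loops and a bridge. Cutting $C$ along it gives a hexagon $H_C$.

Each edge has a *dual curve*: a simple closed curve in $C$, unique up to isotopy, that crosses the spine once, on that edge. For $\sigma$, the dual curve of the bridge cuts $C$ into two surfaces. Each has one boundary circle and collapses onto a loop, so each is a Möbius band. Thus $C$ is a Klein bottle and the dual curves of the two loops are one-sided. We call these two curves the *cores* of $C$.

A *pair* $(M,X)$ is a compact connected 3-manifold $M$ whose boundary, possibly empty, consists of tori and Klein bottles, together with a union $X$ of spines, one on each boundary component. We usually omit $X$. A pair is *admissible* if it is irreducible and contains no two-sided projective plane.

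**Complexity.** A compact polyhedron is *simple* if the link of every point embeds in the complete graph $K_4$. A *vertex* is a point with link $K_4$. A *skeleton* of $(M,X)$ is a polyhedron $P\subset M$ such that $P\cap\partial M=X$, the union $P\cup\partial M$ is simple, and $M\setminus(P\cup\partial M)$ is an open ball. The vertices of $P$ are the vertices of $P\cup\partial M$ that lie off $\partial M$. The *complexity* $c(M)$ is the least number of vertices of a skeleton.

If the complement consists of several open balls instead of one, we can merge them by *puncturing*: remove small open discs from 2-cells that lie between different balls. This creates no vertices. In particular skeleta exist, as noted in [6]: take a simple spine of $M$ minus a ball, add $X\times[0,1)$ in general position, and puncture.

**Special pairs.**

- A *product* is a pair $(C\times[0,1],\ \tau\times\{0,1\})$, with $\tau$ a spine of $C$.
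- On a solid torus, the signed winding numbers of the dual curves, read around the hexagon, are
$$a,\ a+b,\ b,\ -a,\ -a-b,\ -b \tag{1}$$
with $0\le a\le b$ coprime. They determine the meridian, and hence the pair. The pairs $B_1$ and $B_2$ are those with $(a,b)=(0,1)$ and $(1,1)$.
- $B_2'$ is a solid Klein bottle with a spine $\sigma$.
- $B_2''$ is the Seifert space over a disc $D$ with three disjoint mirror arcs in $\partial D$. Explicitly, it is $D\times S^1$ with $(x,z)$ identified to $(x,-z)$ for $x$ in a mirror arc. Each of its three boundary Klein bottles carries a spine $\sigma$.

**Assemblings.** An *assembling* $M\oplus M'$ glues a boundary component of $M$ to one of $M'$, matching the spines. It is *trivial* if, up to interchanging $M$ and $M'$, one of the following holds.

- **(T1)** $M'$ is a product.
- **(T2)** $M=N\#B_i$ and $M'=B_j$, where $i,j\in\{1,2\}$ and $N\ne S^3$. The gluing is along $\partial B_i$ and gives $B_i\oplus B_j=S^3$.
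- **(T3)** $M=N\oplus B_2''$, and $M'=B_2'$ is glued to $B_2''$.

It is *sharp* if it is non-trivial and $c(M\oplus M')=c(M)+c(M')$.

A *self-assembling* $\odot M$ glues two boundary components of $M$ so that their spines meet transversely in two points. It is *sharp* if $c(\odot M)=c(M)+6$.

An expression of a pair as a sharp $M\oplus M'$ or a sharp $\odot M$ is a *sharp splitting*, with *pieces* $M,M'$ or $M$ respectively. A *brick* is an admissible pair with no sharp splitting.

> **Theorem.** Every admissible pair is obtained from finitely many bricks by sharp assemblings and sharp self-assemblings. Moreover, if one starts with an admissible pair and keeps splitting pieces sharply, in any way, one reaches a collection of bricks after finitely many steps.

**The potential.** Two cores on different components of $\partial M$ are *tied* if they cobound a properly embedded annulus in $M$. A boundary component is *tied* if one of its cores is, and *free* otherwise. In particular, components with spine $\theta$ are free. Put
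$$\Phi(M)=\#\{\text{tied components}\}-\#\{\text{free components}\}.$$

## 3. Following triple lines

Let $P$ be a skeleton of $(M,X)$ with $c(M)$ vertices, triangulated with $X$ as a subcomplex. As long as some 1-cell not in $X$ lies in exactly one triangle, collapse that triangle. This preserves the skeleton conditions and creates no vertices.

Now no link in $Q=P\cup\partial M$ has a point of valence one. So, apart from isolated points, each link is empty, a circle, a $\theta$, or $K_4$. Consequently the 1-cells along which three sheets of $Q$ meet form a graph that is 4-valent at the vertices of $Q$ and 2-valent elsewhere.

Call a 1-cell of $X$ *bare* if it lies in no triangle of $P$. Suppose there are no bare cells. Then $X$ lies in the graph just described, so exactly one triple line leaves $X$ at each node. None leaves $X$ elsewhere, since no cycle of $K_4$ has only two trivalent points. Follow the triple line from a node $v$ until it first reaches a vertex of $P$ or another node. We call this arc the *ray* of $v$. Three sheets run along it and divide its neighbourhood into three sectors.

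**Labels.** The manifold $M\setminus P$ is simply connected, because its interior is an open ball. Hence a path with both ends in $M\setminus P$ determines an element of $\pi_1(M)$, for a fixed base point in $M\setminus P$. Label each side of each hexagon $H_C$ by the element given by a short path in $C$ that leaves $H_C$ through that side. The two sides belonging to one edge have inverse labels, represented by the dual curve of that edge.

**Lemma 1.**

(a) *If $C$ is $\pi_1$-injective, the six labels of $H_C$ are distinct.*

(b) *If $C$ contains a bare cell, or a ray joins the two nodes of $C$, then two sides of $H_C$ have the same label.*

*Proof.* (a) The three dual curves, based in $H_C$, generate $\pi_1(C)$, and each node gives a relation. For $\theta$, each relation involves each generator once, so any two of them generate. For $\sigma$, with suitable orientations, they are $x$, $y$ and $x^2=y^2$. In both cases, a coincidence among these three elements and their inverses would force $\pi_1(C)$ to be cyclic or to have torsion. Neither is true for a torus or a Klein bottle.

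(b) A short path across a bare cell can be pushed off $P$, so both sides of that edge have label $1$.

If a ray joins the two nodes, follow one of its sectors. It starts and ends at different corners of $H_C$. The element of $\pi_1(M)$ given by leaving the sector through either of its two walls is constant along the ray. So two different pairs of sides carry the same pair of labels. ∎

A *connector* is an arc in $P$ that joins edges of the spines of two different boundary components and has a neighbourhood in $P$ that is a strip.

**Lemma 2.**

(a) *If a connector joins two edges, their dual curves cobound a properly embedded annulus.*

(b) *If $M$ is irreducible and three disjoint connectors match the three edges on $C$ with the three edges on $C'$, then $M$ is a product.*

*Proof.* Removing an open regular neighbourhood of $P$ from $M$ leaves a ball $\Omega$. It meets each boundary component in a slightly shrunken copy of its hexagon. Let $\alpha$ be a connector from $C$ to $C'$. Thicken it transversely to $P$ to a band $\alpha\times[-1,1]$. The two arcs $\alpha\times\{\pm1\}$ run on $\partial\Omega$ from $H_C$ to $H_{C'}$.

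(a) These two arcs, together with a chord in each of the two hexagons, form a simple closed curve on $\partial\Omega$. It bounds a properly embedded disc in $\Omega$. The union of this disc and the band is the required annulus.

(b) Thicken the three bands to boxes. They meet $\partial\Omega$ in six disjoint strips running from $H_C$ to $H_{C'}$. The product structures on these strips extend to a product structure $\Omega=H_C\times[0,1]$ with top $H_{C'}$. So the union of $\Omega$ and the boxes is a product $F\times[0,1]$, whose ends are $C$ and $C'$ with a disc around each node removed. Push it slightly off any other components of $\partial M$.

Each of the two annuli in $\partial F\times[0,1]$, capped by a node disc in $C$ and one in $C'$, is a sphere. By irreducibility this sphere bounds a ball, necessarily on the side away from $F\times[0,1]$. Extending the product structure over these two balls gives $M=C\times[0,1]$.

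Over $F$, the two spines correspond through the three strips of $P$ in the boxes. In each node disc they are tripods with the same endpoints, so the extension can be chosen to match them there too. ∎

**Proposition 3.** *Let $M$ be admissible.*

(a) *$M$ has at most $2c(M)+2$ free components. Hence $\Phi(M)\ge-2c(M)-2$.*

(b) *If $c(M)=0$ and $\partial M\neq\emptyset$, then one of the following holds:*

1. *$M$ is $B_1$, $B_2$, or a solid Klein bottle;*
2. *$M$ is a product;*
3. *every boundary component has spine $\sigma$, and its two cores are tied to cores on two distinct other components, one on each.*

*Proof.* Suppose first that some boundary component is not $\pi_1$-injective, and compress it. The result is a sphere or two two-sided projective planes. The latter is excluded, and the sphere bounds a ball. So $M$ is a solid torus or a solid Klein bottle, and (a) holds.

If moreover $M$ is a solid torus with $c(M)=0$, then either there is a bare cell or a ray joins the two nodes. By Lemma 1(b), two of the numbers (1) coincide. This forces $(a,b)=(0,1)$ or $(1,1)$, so (b) holds too.

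Products satisfy (a) and (b). So assume that $M$ is not a product and that all its boundary components are $\pi_1$-injective. By Lemma 1 there are no bare cells, and no ray joins a component to itself.

Suppose a ray joins a node $v$ of $C$ to a node $v'$ of $C'$. Its three sheets contain three disjoint connectors parallel to it. Labels are constant along the sheets, so by Lemma 1(a), two of these connectors start on the same edge if and only if they end on the same edge. If either spine were $\theta$, Lemma 2(b) would make $M$ a product. So both spines are $\sigma$, and the connectors join the loop at $v$ to the loop at $v'$, and the bridge to the bridge. We draw two conclusions.

- By Lemma 2(a), the cores dual to these two loops are tied.
- The ray from the other node of $C$ does not end on $C'$. Otherwise it would give a disjoint connector between the two remaining loops, and Lemma 2(b) would apply again.

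By the first conclusion, both rays from a free component end at vertices of $P$. At most four rays end at each vertex, so there are at most $2c(M)$ free components. If $c(M)=0$, every ray ends at a node, and the two conclusions give case 3. ∎

## 4. The potential decreases

**Proposition 4.** *Let $N=M\oplus Z$ be a non-trivial assembling, with $Z$ admissible and $c(Z)=0$. Then $\Phi(M)<\Phi(N)$.*

*Proof.* Let $C$ be the gluing surface, and apply Proposition 3(b) to $Z$. Case 2 is excluded by (T1).

*Case 1: $Z$ is a solid torus or a solid Klein bottle.* We claim that $C$ is free in $M$. Suppose instead that an annulus $A\subset M$ ties a core of $C$ to a core of another component $C'$. Then $C$ has spine $\sigma$, so $Z=B_2'$.

A regular neighbourhood $R$ of $C\cup A\cup C'$ in $M$ consists of collars of $C$ and $C'$ joined by $(\text{Möbius band})\times[0,1]$. A Möbius band fibres in circles over an interval with one mirror end, and each of $C,C'$ is a union of two Möbius bands. So $R$ fibres over a disc made of three rectangles. This disc has three mirror arcs: one under $A$, and one under the collar of each of the two remaining cores.

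Mark the third boundary component of $R$ with a spine $\sigma$. Then $R=B_2''$, and $M$ is an assembling of $R$ with $\overline{M\setminus R}$. So $M\oplus Z$ is trivial by (T3), a contradiction.

Thus passing from $M$ to $N$ deletes one free component. Every tied component stays tied, by the same annulus. Hence $\Phi(N)\ge\Phi(M)+1$.

*Case 3.* Here $Z$ has at least two boundary components other than $C$. Each is tied in $Z$ to some component other than $C$, so it is tied in $N$.

A tied component of $\partial M$ other than $C$ also stays tied in $N$. Indeed, if its annulus ends on a core of $C$, extend it by the annulus in $Z$ that starts on that core.

So $C$, which contributes at most $1$ to $\Phi(M)$, is replaced by at least two tied components, and no other contribution decreases. Again $\Phi(N)\ge\Phi(M)+1$. ∎

## 5. The pieces are admissible

A sphere is *essential* if it does not bound a ball.

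**Lemma 5.** *Let $M$ be a reducible pair in which every sphere separates. Then some essential sphere splits $M$ as $M_1\#M_2$ with $c(M_1)+c(M_2)\le c(M)$.*

*Proof.* Let $P$ be a triangulated skeleton with $c(M)$ vertices. The simplices of $P$ and the hexagons make $Q=P\cup\partial M$ a cell complex. Add an outer collar to $M$ and thicken these cells. This gives a handle decomposition of $W=M\setminus(\text{open ball})$.

On the 0-handle at a point $x$, the other handles are attached along a thickened copy of the link $L_x$. Each handle that comes from a cell of $\partial M$ meets the new boundary in a disc, its *outer face*.

*Step 1: normalization.* There is an essential sphere $S$ in the interior of $W$ that meets

- the 2-handles $D^2\times I$ in discs $D^2\times\{t\}$,
- the 1-handles $I\times D^2$ in bands $I\times(\text{arc})$,
- the 0-handles in discs, each running at most once along each edge of the link.

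We recall the classical argument. Take an essential sphere in $W$ that meets the cocores of the 2-handles in as few points as possible. By general position it can be made a product in the 2-handles and 1-handles. Compress it to remove tubes in 1-handles and non-disc pieces in 0-handles. At each compression one of the two resulting spheres is essential, and we keep that one.

If some disc runs twice along an edge of a link, take a closest such pair of passages. They are adjacent, because any other curve on the boundary sphere of the 0-handle passes between them an even number of times. The segment between them and an arc in the disc bound a disc with interior disjoint from $S$. Pushing $S$ across it removes two intersections with a cocore, contradicting minimality.

Since links have valence at most three, the boundary of each disc of $S$ in a 0-handle follows an embedded cycle of the link.

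*Step 2: cutting.* The sphere $S$ cuts each handle into handles of the same index. So $W$ cut along $S$ is a regular neighbourhood of a complex $Q'$ with one cell for each new handle.

Cutting a 0-handle along a disc that follows a cycle $z$ replaces its link $L$ by $L\cap D_1$ and $L\cap D_2$. Here $D_1,D_2$ are the closed discs bounded by $z$ on the boundary of the handle. Both new links are subgraphs of $L$, and an edge not in $z$ lies in only one of them. Repeating this for all discs, we see that $Q'$ is simple. Moreover, each vertex of $Q$ gives at most one vertex of $Q'$, and $Q'$ has no other vertices.

The new handles containing outer faces give a boundary-parallel copy of $\partial M$ in $Q'$, with its original cell structure. Discard the collar beyond it. Then $Q'\supset\partial M$, and the remaining cells of $Q'$ meet $\partial M$ only in $X$.

*Step 3: vertices on $\partial M$ do not move inside.* Suppose a vertex $x$ of $Q$ on a boundary component $C$ gives a vertex of $Q'$ off $\partial M$. The point $x$ is a node, because the link of $x$ in $C$ is a cycle in $L_x\cong K_4$ and so has at least three trivalent points.

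Some disc of $S$ separates the new 0-handle with link $K_4$ from the outer face. Its cycle has all of $L_x$ on one side and the outer face on the other. So this cycle is the link of $x$ in $C$, and the disc is parallel to the outer face.

Hence $S$ has a band parallel to the outer face in each of the three 1-handles of $X$ at $x$. In each of these handles, the outermost such band has both its long sides on the outermost disc of $S$ in the 2-handle of $H_C$. Therefore $S$ contains a parallel copy of the subsurface of $C$ formed by $H_C$ and three bands crossing the three edge germs at $x$.

If the spine is $\theta$, this subsurface is $C$ minus two discs. If it is $\sigma$, the subsurface contains a core, which is one-sided. Neither embeds in a sphere. This contradiction shows that $Q'$ has at most $c(M)$ vertices off $\partial M$.

*Step 4: skeleta of the summands.* The sphere $S$ splits $M$ as $M_1\#M_2$. Correspondingly $Q'=Q_1\sqcup Q_2$, where $M_i\setminus Q_i$ consists of one or two open balls. Puncture if there are two, and delete the open hexagons. This gives skeleta of $M_1$ and $M_2$ with at most $c(M)$ vertices in total. ∎

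**Proposition 6.** *The pieces of a sharp splitting of an admissible pair $N$ are admissible.*

*Proof.* A two-sided projective plane in a piece would give one in $N$. So only irreducibility needs proof.

Let $C\subset N$ be the gluing surface. Any sphere $S$ in the interior of a piece bounds a ball $E$ in $N$, and in particular separates the piece. If $S$ is essential in the piece, then $E$ must contain $C$, so $C$ separates $N$. This settles the case of a self-assembling.

Now let $N=M\oplus M'$ be sharp, and suppose $M$ is reducible. Take $S\subset M$ from Lemma 5. The ball $E$ contains $C$, and therefore contains $M'$, which is connected and misses $S$. So $S$ splits $M$ as $N\#A$, where $A$ is $\overline{E\setminus M'}$ capped with a ball, and $A\oplus M'=S^3$. Also $N\neq S^3$, since $S$ is essential in $M$.

Sharpness and Lemma 5 give
$$c(N)=c(M)+c(M')\ \ge\ c(N)+c(A)+c(M'),$$
so $c(A)=c(M')=0$. Both $A$ and $M'$ lie in $S^3$ and have connected boundary. They are therefore orientable and, by Alexander's theorem, irreducible, hence admissible. By Proposition 3(b), each is $B_1$ or $B_2$. So the assembling is trivial by (T2), a contradiction. ∎

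## 6. Proof of the Theorem

Give each admissible pair the weight
$$w(M)=\bigl(c(M),\ \Phi(M)+2c(M)+2\bigr).$$
By Proposition 3(a) it lies in $\mathbb N\times\mathbb N$, which we well-order lexicographically.

Let $M$ be a piece of a sharp splitting of an admissible pair $N$. By Proposition 6 all pieces of this splitting are admissible. Either $c(M)<c(N)$, or the splitting is $N=M\oplus Z$ with $c(Z)=0$. In the second case $c(M)=c(N)$, and $\Phi(M)<\Phi(N)$ by Proposition 4. In both cases $w(M)<w(N)$.

A splitting has at most two pieces. By induction on $w$, every process of repeated sharp splitting therefore stops after finitely many steps. The final pieces are admissible and have no sharp splitting, so they are bricks. Reversing the process builds the original pair from them by sharp assemblings and sharp self-assemblings. ∎
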